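\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand \g{\mathfrak{g}}
\newcommand \n{\mathfrak{n}}
\newcommand \f{\mathfrak{f}}
\newcommand \h{\mathfrak{h}}
\newcommand \ag{\mathfrak{a}}
\newcommand \ad{\operatorname{ad}}
\newcommand \gr{\operatorname{gr}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ric{\operatorname{ric}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \id{\mathrm{id}}
\newcommand \R{\mathbb R}
\newcommand \C{\mathbb C}
\newcommand \Q{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Einstein solvmanifolds and the growth of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the lower central series of an Einstein nilradical can grow. We prove that a finitely generated graded Lie algebra all of whose lower central quotients are Einstein nilradicals has growth at most $p^{O(\log p)}$. For the positive part of a symmetrizable Kac--Moody algebra, almost all of these quotients are Einstein nilradicals in the finite and affine types, and only finitely many are in the indefinite type. A single Einstein nilradical can nevertheless be exponentially large: for every number $m\ge2$ of generators, the largest degree up to which a $p$-step Einstein nilradical can be free is of exact order $p$. The examples are constructed over cyclic number fields, using Kempf's rationality theorem.
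\end{abstract}

\section{Introduction}

The structure of a homogeneous Einstein manifold is governed by the sign of its scalar curvature. If it is zero, the manifold is flat \cite{AK}. If it is positive, the manifold is compact, and existence is studied by variational methods \cite{BWZ}. If it is negative, the manifold is a solvmanifold, by the solution of the Alekseevskii Conjecture \cite{BL}, and this solvmanifold is standard \cite{L2}. Together with \cite{H, L1}, these results reduce the negative case to one question: \emph{which nilpotent Lie algebras are Einstein nilradicals}, that is, nilradicals of Einstein metric solvable Lie algebras? We refer to \cite{L3} for a survey.

An Einstein nilradical must be $\mathbb N$-graded \cite{H}. Nikolayevsky \cite{N1} found that there is also an obstruction of size. He showed that among the free $p$-step algebras $\f(m,p)$ on $m\ge2$ generators with $p\ge3$, exactly six are Einstein nilradicals. His inequalities restrict the multiplicities of a given Einstein derivation. They apply to $\f(m,p)$ because the symmetries of that algebra force the derivation to be proportional to the degree. On the other side, the known families of large step include nilradicals of parabolic subalgebras \cite{T} and filiform algebras \cite{P}.

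In this paper we ask what the Einstein condition says about growth in general. We obtain an obstruction which needs no information about the Einstein derivation. We then prove two existence theorems which show where the obstruction stops.

Let $L=\oplus_{l\ge1}L_l$ be a real graded Lie algebra generated by the finite-dimensional space $L_1\ne0$. Its lower central quotients and its \emph{growth function} are
$$
L^{(p)}=L/\oplus_{l>p}L_l, \qquad N(p)=\dim L^{(p)} .
$$
For a nilpotent Lie algebra $\n$, put $\n^1=\n$, $\n^{l+1}=[\n,\n^l]$ and $\gr\n=\oplus_l\,\n^l/\n^{l+1}$.

We prove the following three theorems.

\begin{theorem}\label{t:growth}
For every $L$ as above there is a constant $C$ with the following property. If $p\ge2$ and some Einstein nilradical $\n$ has $\gr\n\cong L^{(p)}$, then
\begin{equation}\label{eq:doubling}
N(p)\le p^C\,N(\lfloor p/2\rfloor).
\end{equation}
In particular:

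(a) if such an $\n$ exists for all large $p$, then $N(p)\le p^{O(\log p)}$;

(b) if $N(p)^{1/p}$ tends to a limit greater than $1$, then such an $\n$ exists for only finitely many $p$.
\end{theorem}

\begin{theorem}\label{t:km}
Let $L$ be the positive part of the split real Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix, graded by height.

(a) In the finite and affine types, $L^{(p)}$ is an Einstein nilradical for all but finitely many $p$.

(b) In the indefinite type, $L^{(p)}$ is an Einstein nilradical for only finitely many $p$.
\end{theorem}

\begin{theorem}\label{t:free}
Let $m\ge2$ and $k\ge1$.

(a) If $\n$ is a $p$-step Einstein nilradical with $\n/\n^{k+1}\cong\f(m,k)$, then
$$k\le \lfloor p/2\rfloor+1+\log_m(12p^2).$$

(b) There is an absolute constant $C$ such that for every $p\ge Ck$ there exists a $p$-step Einstein nilradical $\n$ with $\n/\n^{k+1}\cong\f(m,k)$.
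\end{theorem}

\begin{remark}
For $k=p\ge3$, Theorem~\ref{t:free}(a) leaves finitely many pairs $(m,p)$, which is the finiteness statement of \cite{N1}. Part (b) shows that no obstruction can be found in the low degrees: every free nilpotent algebra is a lower central quotient of an Einstein nilradical with the same generators. In particular, there are $p$-step Einstein nilradicals on two generators whose dimension is exponential in $p$. We do not determine the best ratio $k/p$. Nor do we know whether the growth in Theorem~\ref{t:growth}(a) must be polynomial.
\end{remark}

\begin{remark}
Theorem~\ref{t:growth} applies to the Malcev algebras of the lower central quotients of a finitely generated group $\Gamma$, with $L=\gr\Gamma\otimes\R$. The product $\prod_l(1-t^l)^{\dim L_l}$ equals $1-2gt+t^2$ for a closed orientable surface of genus $g\ge2$ \cite{Lb}. It equals $\prod_{j<n}(1-jt)$ for the pure braid group on $n\ge3$ strands \cite{FR}. In both cases (b) applies, so only finitely many of the associated nilpotent Lie groups carry a nilsoliton metric.
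\end{remark}

\begin{remark}
The finite type in Theorem~\ref{t:km} is the classical case of symmetric spaces, and we include it for comparison. An example based on an affine algebra appears in \cite{KP}. Generalized Cartan matrices also occur in \cite{P}, where they encode the Gram matrix of the structure constants, rather than the Lie algebra itself.
\end{remark}

Section~\ref{s:facts} collects the facts we use. The proofs are in Section~\ref{s:proof}. In \ref{ss:type} we bound the eigenvalues of an Einstein derivation, and in \ref{ss:growth} we deduce the three nonexistence statements. The nilsoliton metrics of Theorems~\ref{t:km}(a) and \ref{t:free}(b) are obtained in \ref{ss:loop} and \ref{ss:cyclic} respectively.

\section{Preliminaries}\label{s:facts}

\subsection{Einstein solvmanifolds}

Let $\n$ be a metric nilpotent Lie algebra with bracket $\mu=[\cdot,\cdot]$ and an orthonormal basis $\{E_i\}$. Its Ricci curvature is
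\begin{equation}\label{eq:Ric}
\Ric(X)=\frac14\sum_{i,j}\langle X,[E_i,E_j]\rangle^2-\frac12\sum_i\|[X,E_i]\|^2 .
\end{equation}
Put $\|\mu\|^2=\sum_{i,j}\|[E_i,E_j]\|^2$ and $g.\mu=g\mu(g^{-1}\cdot,g^{-1}\cdot)$. For an endomorphism $A$, put $\delta A(X,Y)=A[X,Y]-[AX,Y]-[X,AY]$. The Ricci operator then satisfies
\begin{equation}\label{eq:variation}
\Tr(\ric\circ A)=\frac14\langle\delta A,\mu\rangle=\frac18\,\frac{d}{dt}\Big|_{t=0}\|e^{tA}.\mu\|^2 .
\end{equation}

By \cite{L1, L2}, $\n$ is an Einstein nilradical if and only if it admits a \emph{nilsoliton metric}. This is an inner product for which
\begin{equation}\label{eq:soliton}
\ric=c\,\id+\phi,\qquad c<0,\quad \phi\in\mathrm{Der}(\n).
\end{equation}
The eigenvalues of the \emph{Einstein derivation} $\phi$ are positive \cite[Theorem 4.14]{H}.

By \cite[Theorems 6 and 7]{N2}, being an Einstein nilradical depends only on the complexification, and a direct sum is an Einstein nilradical if and only if its summands are. The real Lie algebras $\n\otimes\C$ and $\n\oplus\n$ have isomorphic complexifications. Hence $\n$ is an Einstein nilradical whenever $\n\otimes\C$, viewed as a real algebra, is one.

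We also use two facts about a connected reductive group $G$ and a representation of it, both defined over $\Q$. Let $v$ be a rational vector.
\begin{enumerate}
\item[(I)] If $G(\C).v$ is not closed, then there is a one-parameter subgroup $\lambda$ of $G$, \emph{defined over $\Q$}, such that $\lim_{t\to0}\lambda(t).v$ exists and lies outside that orbit \cite[Corollary 4.3]{Ke}.
\item[(II)] If $G(\C).v$ is closed, then so is $G(\R).v$ \cite[Proposition 2.3]{BH}.
\end{enumerate}

\subsection{Graded Lie algebras}

On any graded Lie algebra, $\Phi$ denotes the derivation which multiplies the component of degree $l$ by $l$.

The component of degree $l$ of the free Lie algebra on $m\ge2$ generators is a subspace of the span of the words of length $l$. Witt's formula for its dimension $d_l(m)$ gives
\begin{equation}\label{eq:witt}
m^l/(2l)\le d_l(m)\le m^l/l .
\end{equation}
If $X\ne0$ has degree one, then $\ad X$ is injective on each component of degree at least two (see \cite{R}).

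For the algebras of Theorem~\ref{t:km} we need the following facts from \cite{Ka}.
\begin{enumerate}
\item[(III)] In the affine type, there are a complex simple Lie algebra $\g$ and an automorphism of finite order $h$, with eigenspaces $\g_j$ ($j\in\mathbb Z/h$), such that $L\otimes\C\cong\oplus_{l\ge1}\g_l\,t^l$ as graded algebras \cite[Theorems 8.5--8.7]{Ka}.
\item[(IV)] The multiplicities of the roots with $(\alpha|\alpha)\ge0$ are bounded \cite[Proposition 5.7, Corollary 8.3]{Ka}. In the indefinite type there are positive roots with $(\alpha|\alpha)<0$. For each of them, the sum of the root spaces of $\alpha,2\alpha,\ldots$ is an infinite-dimensional free Lie algebra \cite[Proposition 5.5, Theorem 5.6, Corollary 11.12]{Ka}.
\end{enumerate}

\section{Proof of the Theorems}\label{s:proof}

The nonexistence results rest on one observation, which develops the idea of \cite[Lemma 1]{N1}. If a nilsoliton has a large abelian ideal, then almost all the eigenvalues of its Einstein derivation lie close to $-c$. Bracketing with a generator shifts eigenvalues, and this is incompatible with fast growth.

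For existence, the usual criteria for algebras with a nice basis \cite{P, N2} are not available, and we use two other methods. For loop algebras, the natural metric is almost a nilsoliton, and a spectral gap allows us to correct it. This principle is known in operator scaling \cite{KLR, BFG}.

For Theorem~\ref{t:free}(b), we choose a Lie algebra over $\Q$ in which homogeneous elements have very small centralizers. By (I), only rational degenerations have to be excluded, and for these, rank estimates suffice. Fact (I) has been applied to tensors in \cite{D}, and cyclic algebras are used to control ranks in \cite{IQS}.

\subsection{Eigenvalue type}\label{ss:type}

Here and in \ref{ss:growth}, nilsoliton metrics are scaled so that $c=-1$. We write $\lambda_i$ for the eigenvalues of $\phi$, listed with multiplicities.

\begin{lemma}\label{l:trace}
Let $\n$ be a $p$-step Einstein nilradical.

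1. If $\ag$ is a $\phi$-invariant abelian ideal of codimension $r$, then $\sum_i|\lambda_i-1|\le3r$. This applies, in particular, to $\ag=\n^{\lfloor p/2\rfloor+1}$.

2. All the eigenvalues of $\phi$ on $\n^p$ are at least $1$. Some eigenvalue on $\n/\n^2$ is at least $1/p$.
\end{lemma}

\begin{proof}
1. Choose an orthonormal basis of eigenvectors adapted to $\n=\ag^\perp\oplus\ag$, so that $\Ric(E_i)=\lambda_i-1$. Write $T=\sum_{i<j}\|[E_i,E_j]\|^2=T_1+T_2$. Here $T_1$ is the sum over the pairs lying in $\ag^\perp$, and $T_2$ is the sum over the mixed pairs. Only the former brackets have a component in $\ag^\perp$. So \eqref{eq:Ric} gives
$$
-r\le\sum_{E_i\in\ag^\perp}\Ric(E_i)\le\tfrac12T_1-\tfrac12(2T_1+T_2)=-\tfrac12T .
$$
Adding the absolute values of both terms of \eqref{eq:Ric} over the whole basis, we get $\sum_i|\lambda_i-1|\le\frac32T\le3r$.

2. The ideal $\n^p$ is central, so $\Ric\ge0$ on it by \eqref{eq:Ric}. Every eigenvalue on $\n^p$ is a sum of $p$ eigenvalues on $\n/\n^2$.
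\end{proof}

The derivation $\phi$ induces a diagonalizable degree-preserving derivation of $\gr\n$ with the same eigenvalues. We denote it by the same letter.

\begin{example}
Polynomial growth is not sufficient for the Einstein condition. Let $L$ be the free metabelian algebra on $m\ge2$ generators, and suppose that $L^{(p)}$ is an Einstein nilradical. Take independent eigenvectors $X,Y\in L_1$, the eigenvalue of $X$ being at least $1/p$. The eigenvectors $(\ad X)^a(\ad Y)^b[X,Y]$ with $a\le p/2$ and $b\le p/2-2$ are independent. For each $b$, their eigenvalues form an arithmetic progression with difference at least $1/p$. Thus $\sum|\lambda_i-1|$ is at least of order $p^2$. But the derived algebra is abelian, so this sum is at most $3m$. Hence $p$ is bounded.
\end{example}

\subsection{Growth}\label{ss:growth}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
We may assume that $L$ is infinite-dimensional, so that $L^{(p)}$ is $p$-step. We may also discard finitely many $p$.

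The restrictions to $L_1$ of the degree-preserving derivations of $L^{(p)}$ form a decreasing sequence of subspaces of $\mathrm{End}(L_1)$. So for large $p$, each such derivation comes from the Lie algebra of the algebraic group of graded automorphisms of $L$. The maximal $\R$-split tori of this group are conjugate \cite[Theorem 15.14]{Bo}. Fix one of them, and a basis $X_1,\ldots,X_m$ of $L_1$ which diagonalizes it. Finitely many subalgebras of $L$ are generated by subsets of this basis. Let $b$ be the largest dimension of a finite-dimensional one. None of these choices depends on $p$.

Now let $\gr\n=L^{(p)}$, where $\n$ is an Einstein nilradical and $p$ is large. After a conjugation, $\phi X_i=w_iX_i$ for all $i$. Call $X_i$ \emph{light} if $w_i<1/p$, and let $\h\subset L$ be the subalgebra generated by the light elements.

The eigenvalues of $\phi$ on $\h\cap L_p$ are less than $1$, so this space is zero by Lemma~\ref{l:trace}. Since $\h$ is generated in degree one, it is finite-dimensional, and so $\dim\h\le b$. Let $U$ be the unital associative algebra of operators on $L^{(p)}$ generated by $\ad\h$. We have $(\ad X)^p=0$ for all $X$, so the Poincar\'e--Birkhoff--Witt theorem gives $\dim U\le p^b$.

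Let $V\subset L^{(p)}$ be the sum of the eigenspaces of $\phi$ with $|\lambda-1|\ge1/(2p)$. By Lemma~\ref{l:trace}, $\dim V\le6p\,N(\lfloor p/2\rfloor)$.

Consider a nonzero monomial $[X_{i_1},[X_{i_2},\ldots,X_{i_l}]\ldots]$, and remove light generators from its left end for as long as possible. What remains is either a generator or a bracket $Z=[X_i,Z']$ with $w_i\ge1/p$. In the second case the eigenvalues of $Z$ and $Z'$ differ by at least $1/p$, so one of these two vectors lies in $V$. Therefore
$$
L^{(p)}=U\bigl(L_1+V+[L_1,V]\bigr),\qquad N(p)\le p^b\bigl(m+6p(m+1)N(\lfloor p/2\rfloor)\bigr).
$$
This proves \eqref{eq:doubling}. Iterating it $O(\log p)$ times gives (a). Under the assumption of (b), the ratio $N(p)/N(\lfloor p/2\rfloor)$ grows exponentially, so \eqref{eq:doubling} fails for all large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:km}(b)]
Let $\rho=\limsup N(p)^{1/p}$, which is finite. By (IV), $L$ contains a nonabelian graded free subalgebra, so $\rho>1$. Take $\rho'$ with $1<\rho'<\rho$.

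The number of roots of height at most $p$ is polynomially bounded. Hence there are roots $\alpha$ of arbitrarily large height $l$ whose multiplicity $M$ is at least $(\rho')^l$. By (IV), we can choose such a root with $(\alpha|\alpha)<0$, and its root space then generates a free Lie algebra of rank $M$. So $N(p)\ge d_{\lfloor p/l\rfloor}(M)$ for $p\ge l$, and $\liminf N(p)^{1/p}\ge\rho'$ by \eqref{eq:witt}. It follows that $N(p)^{1/p}\to\rho$, and Theorem~\ref{t:growth}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}(a)]
We may assume that $k\ge3$. By Lemma~\ref{l:trace}, $\gr\n$ has an eigenvector $X$ of degree one with eigenvalue $w\ge1/p$. The map $\ad X$ sends an eigenbasis of the component of degree $k-1$ to independent eigenvectors of degree $k$, raising each eigenvalue by $w$. Since $|\lambda-1|+|\lambda+w-1|\ge w$, we obtain
$$
\frac{m^{k-1}}{2p^2}\le w\,d_{k-1}(m)\le\sum_i|\lambda_i-1|\le3\sum_{l\le p/2}m^l\le6\,m^{\lfloor p/2\rfloor}. \qedhere
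$$
\end{proof}

\subsection{Nilsoliton metrics on loop algebras}\label{ss:loop}

In the finite type, $L^{(p)}=L$ for large $p$, and $L$ is the nilradical of the Iwasawa algebra of a symmetric space. So by (III) and Section~\ref{s:facts}, Theorem~\ref{t:km}(a) will follow from the next lemma. The lemma holds for every automorphism of finite order.

\begin{lemma}\label{l:loop}
Let $\g=\oplus_{j\in\mathbb Z/h}\g_j$ be a cyclically graded complex simple Lie algebra, and let $\n=\oplus_{l=1}^p\g_l\,t^l$ be the truncated loop algebra, in which $t^{p+1}=0$. Then for all large $p$, the real Lie algebra $\n$ is an Einstein nilradical.
\end{lemma}

We first fix the notation. In this subsection, the constants in $O(\cdot)$ depend only on the graded algebra $\g$. All traces and bases are real, and $\|A\|^2=\Tr A^*A$.

Choose a compact conjugation $\tau$ of $\g$ commuting with the grading automorphism. Put $\langle X,Y\rangle=-\mathrm{Re}\,B(X,\tau Y)$, where $B$ is the complex Killing form. The spaces $\g_j$ are orthogonal, and $(\ad X)^*=-\ad\tau X$. Hence for an orthonormal basis of $\g$,
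$$
\sum\nolimits_i\|[X,E_i]\|^2=\sum\nolimits_{i,j}\langle X,[E_i,E_j]\rangle^2=2\|X\|^2 .
$$
Give $\n$ the orthogonal sum of these inner products. Counting full periods of the grading, we get, for $X\in\n$ of degree $l$ and an orthonormal basis of $\n$,
\begin{equation}\label{eq:casimir}
\begin{split}
\sum\nolimits_i\|[X,E_i]\|^2&=\bigl(2(p-l)/h+O(1)\bigr)\|X\|^2,\\
\sum\nolimits_{i,j}\langle X,[E_i,E_j]\rangle^2&=\bigl(2l/h+O(1)\bigr)\|X\|^2 .
\end{split}
\end{equation}
The Ricci operator preserves degrees and $\dim\n=O(p)$. So by \eqref{eq:Ric},
\begin{equation}\label{eq:almost}
\ric=\frac{3}{2h}\,\Phi-\frac ph\,\id+\mathcal E,\qquad\|\mathcal E\|=O(\sqrt p).
\end{equation}

Let $\mathcal A$ be the algebra of complex-linear degree-preserving endomorphisms of $\n$ which commute with $\ad\g_0$. It is closed under taking adjoints. Let $\mathcal S$ be its symmetric part. Let $\mathcal Z\subset\mathcal S$ be the real span of $\Phi$ and of the operators $\ad Z$, where $Z$ lies in the center of $\g_0$ and $\tau Z=-Z$. The elements of $\mathcal Z$ are derivations of $\n$ and are central in $\mathcal A$. Finally, let $\mathcal S_0$ be the orthogonal complement to $\mathcal Z$ in $\mathcal S$.

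\begin{lemma}\label{l:gap}
There is $\gamma>0$ such that $\|\delta A\|^2\ge\gamma p\,\|A\|^2$ for all large $p$ and all $A\in\mathcal S_0$.
\end{lemma}

\begin{proof}
Suppose not. Then along a sequence $p\to\infty$ there are $A\in\mathcal S_0$ with $\|A\|^2=p$ and $\|\delta A\|^2=o(p^2)$. Let $A_l$ be the component of $A$ in degree $l$, viewed as an operator on $\g$ which vanishes on $\g_l^\perp$. Let $\omega_p$ be the $\mathrm{End}(\g)$-valued measure on $[0,1]$ with mass $hA_l/p$ at each point $l/p$.

By the Cauchy--Schwarz inequality, the total variation of $\omega_p$ on an interval of length $\varepsilon$ is $O(\sqrt{\varepsilon+1/p})$. For the same reason, a subsequence converges weakly to $M(x)\,dx$, with $M\in L^2[0,1]$. The operators $M(x)$ are complex-linear and symmetric, preserve each $\g_j$, and commute with $\ad\g_0$.

We claim that $M=0$. Take $X\in\g_r$, $Y\in\g_s$ and a continuous function $\psi$ on the triangle $x,y\ge0$, $x+y\le1$. The sum
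$$
\frac{h^2}{p^2}\sum_{i\equiv r,\;j\equiv s}\psi\Bigl(\frac ip,\frac jp\Bigr)\bigl(A_{i+j}[X,Y]-[A_iX,Y]-[X,A_jY]\bigr)
$$
is $O(\|\delta A\|/p)=o(1)$. In each of its three terms, fix the index of $A$. The remaining sum is then a Riemann sum, which converges uniformly. Passing to the limit, we find that
$$
M(x+y)[X,Y]=[M(x)X,Y]+[X,M(y)Y]
$$
almost everywhere on the triangle, for all $X,Y\in\g$.

Apply $\partial_x\partial_y$ in the sense of distributions. As $[\g,\g]=\g$, we get $M''=0$, so $M(x)=M_0+xM_1$. Comparing coefficients shows that $M_0$ is a derivation of $\g$ and that $M_1$ commutes with $\ad\g$. Thus $M_1=\theta\,\id$ with $\theta\in\R$, and $M_0=\ad Z$. The properties of $M$ listed above imply that $Z$ is central in $\g_0$ and that $\tau Z=-Z$. So $\ad Z+\theta\Phi/p$ belongs to $\mathcal Z$ and is orthogonal to $A$. This means that $\int\Tr(M\,d\omega_p)=0$. In the limit, $\int\Tr M^2dx=0$, which proves the claim.

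By the claim and the bound on the total variation, $\omega_p(I)\to0$ uniformly over all intervals $I$. Restricting to each $\g_j$, we see that the sum of the $A_l$ over the part of a residue class lying in any interval is $o(p)$, uniformly.

Now expand $\|\delta A\|^2$ using the three terms of $\delta A$. Each mixed product is a sum, over $i+j\le p$, of bilinear expressions in two of $A_i,A_j,A_{i+j}$. The coefficients depend only on the residues of $i$ and $j$. Fixing one of the two indices and summing over the other, we see that the mixed products contribute $o(p)\sum_l\|A_l\|=o(p^2)$. By \eqref{eq:casimir}, the three squares contribute
$$
\sum\nolimits_l\bigl(2l/h+4(p-l)/h+O(1)\bigr)\|A_l\|^2\ge\bigl(2p/h-O(1)\bigr)p .
$$
This contradicts $\|\delta A\|^2=o(p^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:loop}]
Let $G$ be the set of invertible $g\in\mathcal A$ with $\log(g^*g)\in\mathcal S_0$. The joint eigenspaces of $\mathcal Z$ are $\mathcal A$-invariant, and this condition is a system of linear relations between the logarithms of the determinants of $g$ on them. So $G$ is a group. The function
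$$
F(g)=\frac18\|g.\mu\|^2+\frac ph\log\det g
$$
on $G$ depends only on $g^*g$.

Let $A\in\mathcal S_0$ with $\|A\|=1$. In an orthonormal eigenbasis of $A$, the operator $e^A$ multiplies each structure constant by $e^x$, while $\delta A$ multiplies it by $x$, for some $x$ with $|x|\le3$. For such $x$ we have $e^{2x}\ge1+2x+x^2/2$. By \eqref{eq:variation}, \eqref{eq:almost}, Lemma~\ref{l:gap} and the relation $A\perp\Phi$,
$$
F(e^A)-F(\id)\ge\Tr(\mathcal EA)+\tfrac1{16}\|\delta A\|^2\ge\tfrac1{16}\gamma p-O(\sqrt p)>0
$$
for large $p$. So $A\mapsto F(e^A)$ attains its minimum over the unit ball of $\mathcal S_0$ at an interior point. This gives a local minimum $g$ of $F$ on $G$.

Differentiating $F(e^{tA}g)$, we find that $\ric_{g.\mu}+\frac ph\,\id$ is orthogonal to $\mathcal S_0$. This operator also belongs to $\mathcal S$. Indeed, it is complex-linear by \eqref{eq:Ric}, since $g.\mu$ is complex-bilinear. It commutes with $\sqrt{-1}\,\Phi$ and with $\ad X$ for $X=\tau X\in\g_0$, since these are skew-symmetric derivations of $g.\mu$. Therefore it lies in $\mathcal Z$. As $g$ commutes with $\mathcal Z$, it is a derivation of $g.\mu$, and \eqref{eq:soliton} holds with $c=-p/h$.
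\end{proof}

\subsection{Nilsoliton metrics with a free quotient}\label{ss:cyclic}

It remains to prove Theorem~\ref{t:free}(b). In this subsection, all the constants in $O(\cdot)$ are absolute. We will construct $\n$ under the assumptions
\begin{equation}\label{eq:range}
k\ge6,\qquad C_0k\le p\le m^k,
\end{equation}
where $C_0\ge64$ is a large absolute constant. This is enough. Indeed, when $p$ exceeds an absolute constant, \eqref{eq:range} holds with $\lfloor p/C_0\rfloor$ in place of $k$, and freeness up to that degree implies freeness up to any smaller one.

Choose a prime $\nu$ with $m^k<\nu\le2m^k$. Choose a cyclic extension $K$ of $\Q$ of degree $\nu$, for instance a subfield of a suitable cyclotomic field, and let $\sigma$ generate its Galois group. The skew polynomial ring $\oplus_lKu^l$, in which $ub=\sigma(b)u$, is a graded Lie algebra over $\Q$ with
$$
[au^i,bu^j]=\bigl(a\,\sigma^i(b)-b\,\sigma^j(a)\bigr)u^{i+j}.
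$$

\begin{lemma}\label{l:rank}
Let $i,j\ge1$ and $i+j<\nu$.

1. For every nonzero $X\in Ku^i$, the map $\ad X:Ku^j\to Ku^{i+j}$ has rank at least $\nu-1$.

2. For every nonzero $\Q$-linear form $f$ on $Ku^{i+j}$, the bilinear form $f([\cdot,\cdot])$ on $Ku^i\times Ku^j$ has rank at least $\nu-1$.
\end{lemma}

\begin{proof}
1. Let $X=au^i$. The ratio of two nonzero solutions $b$ of $a\sigma^i(b)=b\sigma^j(a)$ is fixed by $\sigma^i$, which generates the Galois group. So this ratio is rational.

2. Write $f(zu^{i+j})=\Tr_{K/\Q}(ez)$ with $e\ne0$. Then
$$
f([au^i,bu^j])=\Tr_{K/\Q}\bigl(a\,(e\,\sigma^i(b)-\sigma^{-j}(eb))\bigr).
$$
The ratio of two nonzero solutions $b$ of $e\sigma^i(b)=\sigma^{-j}(eb)$ is fixed by $\sigma^{i+j}$, so it is again rational.
\end{proof}

Given $X_1,\ldots,X_m\in Ku$, let $W_l\subset Ku^l$ be the component of degree $l$ of the Lie algebra they generate over $\Q$. Put $q=4k$.

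\begin{lemma}\label{l:generators}
The elements $X_i$ can be chosen so that $\dim W_l=d_l(m)$ for $l\le k$, and $W_l=Ku^l$ for $q\le l\le p$.
\end{lemma}

\begin{proof}
We first arrange that
\begin{equation}\label{eq:dimW}
\dim W_l\ge r_l:=\min\bigl(d_l(m),\,\nu-l+1\bigr)\qquad\text{for all }l\le p.
\end{equation}
For each $l$, this is a Zariski open condition on a point of the rational affine space $(Ku)^m$. So it suffices to satisfy it at one complex point, for each $l$ separately.

Identify $K\otimes\C$ with the functions on $\mathbb Z/\nu$, with $\sigma$ acting by the shift. For a variable $z$, take $X_i=\xi_iu$, where $\xi_i(s)=z^{i(m+1)^s}$ for $0\le s<\nu$. For $0\le s\le\nu-l$, the coefficient of the product $X_{i_1}\cdots X_{i_l}$ takes at $s$ the value
$$
z^{(m+1)^s\,w},\qquad w=\sum\nolimits_{t=1}^l i_t(m+1)^{t-1}.
$$
Different words have different values of $w$. By Gaussian elimination, there are $r_l$ Lie polynomials of degree $l$ whose largest values of $w$, say $w_1<\ldots<w_{r_l}$, are distinct.

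Evaluate them at $s=0,\ldots,r_l-1$. We get a square matrix whose entries are polynomials in $z$ of degrees $(m+1)^sw_b$. By the rearrangement inequality, exactly one term of its determinant has maximal degree. So the determinant is nonzero, and \eqref{eq:dimW} follows.

By \eqref{eq:witt}, $r_l=d_l(m)$ for $l\le k$. For $l\ge2k\ge12$ we have $d_l(m)\ge2m^k\ge\nu$, so $r_l=\nu-l+1$. If $q\le l\le p$, write $l=i+j$ with $i,j\ge2k$. Then $\dim W_i+\dim W_j\ge2\nu-l+2>\nu+1$. A bilinear form of rank at least $\nu-1$ cannot vanish on such a pair of subspaces. By Lemma~\ref{l:rank}, $[W_i,W_j]=Ku^l$.
\end{proof}

Let $\n=\oplus_{l=1}^pW_l\otimes\R$, with the brackets of degree greater than $p$ set to zero. It is $p$-step, and $\n/\n^{k+1}\cong\f(m,k)$. To prove that it is an Einstein nilradical, we need a stability estimate for Cauchy's functional equation.

\begin{lemma}\label{l:cauchy}
Let $1\le q\le p/16$ and $\alpha_q,\ldots,\alpha_p\in\R$. Put $\Delta_{ij}=\alpha_{i+j}-\alpha_i-\alpha_j$ and $S=\sum|\Delta_{ij}|$, the sum being taken over $i,j\ge q$ with $i+j\le p$. Then for some $\theta\in\R$,
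$$\sum\nolimits_{l=q}^p|\alpha_l-\theta l|=O(S/p).$$
\end{lemma}

\begin{proof}
Let $R_i=\sum_j|\Delta_{ij}|$. Choose an integer $P\in[p/8,p/4]$ with $R_P=O(S/p)$. Subtracting a linear function of $l$, we may assume that $\alpha_P=0$. For $q\le i\le5p/8$, telescoping gives
$$
P\alpha_i=\sum_{j=q}^{q+i-1}\Delta_{Pj}-\sum_{j=q}^{q+P-1}\Delta_{ij}.
$$
So $|\alpha_i|\le(R_P+R_i)/P$, and the sum of these $|\alpha_i|$ is $O(S/p)$.

For $l>5p/8$ and $3p/8\le j\le p/2$, we have $\alpha_l=\alpha_j+\alpha_{l-j}+\Delta_{j,l-j}$, and both $j$ and $l-j$ lie in the range already treated. Averaging over $j$ and summing over $l$ completes the proof.
\end{proof}

Put $e_l=\dim W_l$ and $\kappa=\sum_l l^2e_l/\sum_l le_l$. We have $1\le e_l\le\nu$, with $e_l=\nu$ for $l\ge q$. Hence
\begin{equation}\label{eq:kappa}
\kappa=2p/3+O(q),
\end{equation}
and $q<\kappa<p$ when $C_0$ is large.

Let $G$ be the connected subgroup of $\prod_l\mathrm{GL}(W_l)$ whose Lie algebra is given by $\Tr((\Phi-\kappa\,\id)A)=0$. As $\kappa$ is rational, $G$ is a reductive algebraic group over $\Q$.

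\begin{lemma}\label{l:closed}
If $C_0$ is large enough, the orbit $G(\C).\mu$ of the bracket of $\n$ is closed.
\end{lemma}

\begin{proof}
By (I), it suffices to show that a one-parameter subgroup $\lambda$ of $G$, defined over $\Q$, fixes $\mu$ whenever $\lim_{t\to0}\lambda(t).\mu$ exists.

Choose in each $W_l$ a \emph{rational} basis of vectors $X$ with $\lambda(t)X=t^{a(X)}X$. The existence of the limit means that
\begin{equation}\label{eq:weights}
a(Z)\ge a(X)+a(Y)\quad\text{whenever $Z$ occurs in $[X,Y]$.}
\end{equation}
Let $\alpha_l$ be the mean of the weights $a(X)$ on $W_l$. Let $\alpha_l+g_l$ be the largest of them, and $\alpha_l-s_l$ the smallest. As $\lambda$ takes values in $G$,
\begin{equation}\label{eq:balance}
\sum\nolimits_l(l-\kappa)\,e_l\,\alpha_l=0 .
\end{equation}
We have to show that $a=\theta l$ on $W_l$, for some $\theta$ independent of $l$. Write $\Delta_{ij}=\alpha_{i+j}-\alpha_i-\alpha_j$.

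\emph{Step 1: consequences of the rank estimates.} Let $i\ge1$, $j\ge q$ and $i+j\le p$. Take a basis vector $X\in W_i$ of the largest weight. By Lemma~\ref{l:rank}, the matrix of $\ad X:W_j\to W_{i+j}$ has a nonzero minor of order $\nu-1$. A nonzero term of that minor matches $\nu-1$ basis vectors $Y$ with $\nu-1$ basis vectors $Z$ so that \eqref{eq:weights} holds.

The sum of the weights of these $Y$ is at least $(\nu-1)\alpha_j-g_j$. The sum of the weights of these $Z$ is at most $(\nu-1)\alpha_{i+j}+s_{i+j}$. Hence
\begin{equation}\label{eq:first}
\Delta_{ij}\ge g_i-\frac{g_j+s_{i+j}}{\nu-1}.
\end{equation}
Now let $i\ge q$ as well. Apply the second part of Lemma~\ref{l:rank} to the coordinate along a basis vector $Z\in W_{i+j}$ of the smallest weight. The same argument gives
$$
\Delta_{ij}\ge s_{i+j}-\frac{g_i+g_j}{\nu-1}.
$$
Add to this inequality \eqref{eq:first} and its copy with $i$ and $j$ interchanged. Since $\nu\ge5$, we obtain
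\begin{equation}\label{eq:second}
6\Delta_{ij}\ge g_i+g_j+s_{i+j}\ge0\qquad(i,j\ge q,\ i+j\le p).
\end{equation}

\emph{Step 2: the degrees $l\ge q$.} Let $S$ be the sum of all the $\Delta_{ij}$ in \eqref{eq:second}. Subtracting $\theta l$ from the weights on each $W_l$ does not affect \eqref{eq:weights} or, by the definition of $\kappa$, \eqref{eq:balance}. So by Lemma~\ref{l:cauchy}, we may assume that
\begin{equation}\label{eq:small}
\sum\nolimits_{l\ge q}|\alpha_l|=O(S/p).
\end{equation}
The coefficient of $\alpha_l$ in $S$ is
$$
\max(l-2q+1,0)-2\max(p-l-q+1,0)=3l-2p+O(q).
$$
By \eqref{eq:kappa} and \eqref{eq:small}, it follows that
\begin{equation}\label{eq:high}
\sum\nolimits_{l\ge q}(l-\kappa)\alpha_l=\bigl(\tfrac13+O(q/p)\bigr)S .
\end{equation}

\emph{Step 3: the degrees $l<q$.} Let $J$ be the set of integers in $[p/4,p/2]$. By \eqref{eq:second}, $g_j\le6\Delta_{jj'}$ for all $j,j'\in J$. Also, for $l\ge p/4$ we have $s_l\le6\Delta_{j,l-j}$ for at least $p/8$ values of $j$. Therefore both $\sum_{j\in J}g_j$ and $\sum_{l\ge p/4}s_l$ are $O(S/p)$.

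For $i<q$ and $j\in J$, inequality \eqref{eq:first} gives
$$
\alpha_i+g_i\le\alpha_{i+j}-\alpha_j+g_j+s_{i+j}.
$$
Averaging over $J$ and using \eqref{eq:small}, we get
\begin{equation}\label{eq:low}
\alpha_i+g_i\le C_1S/p^2\qquad(i<q),
\end{equation}
with an absolute constant $C_1$.

\emph{Step 4: conclusion.} For $i<q$ we have $-p<i-\kappa<0$ and $e_i\le\nu$. Dividing \eqref{eq:balance} by $\nu$ and using \eqref{eq:high} and \eqref{eq:low}, we find that
$$0\ge\bigl(\tfrac13-O(q/p)\bigr)S.$$
Since $q/p\le4/C_0$, this forces $S=0$ when $C_0$ is large.

By \eqref{eq:small}, $\alpha_l=0$ for $l\ge q$. By \eqref{eq:second}, for each such $l$ either $g_l=0$ or $s_l=0$. So all the weights in degrees $l\ge q$ vanish. By \eqref{eq:low}, all the weights in lower degrees are nonpositive, and then \eqref{eq:balance} shows that they vanish too. Thus the original weights were $\theta l$, and $\lambda$ fixes $\mu$.
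\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}(b)]
Fix an inner product on $\n$ for which the spaces $W_l\otimes\R$ are orthogonal. By Lemma~\ref{l:closed} and (II), the orbit $G(\R).\mu$ is closed, so it contains a bracket of minimal norm. The Ricci operator of this bracket preserves degrees, by \eqref{eq:Ric}. By \eqref{eq:variation}, it is orthogonal to the Lie algebra of $G(\R)$. Hence
$$\ric=b\,(\Phi-\kappa\,\id)\qquad\text{for some } b\in\R.$$
The component of degree $p$ is central and lies in the derived algebra, so $\ric$ is positive on it. As $\kappa<p$, we get $b>0$. Thus \eqref{eq:soliton} holds with $\phi=b\,\Phi$ and $c=-b\kappa$, and $\n$ is an Einstein nilradical.
\end{proof}

\begin{thebibliography}{BWZ}

\bibitem[AK]{AK} D.~Alekseevskii, B.~Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funct. Anal. Appl. 9 (1975).

\bibitem[BL]{BL} C.~B\"ohm, R.~Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. 36 (2023).

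\bibitem[BWZ]{BWZ} C.~B\"ohm, M.~Wang, W.~Ziller, \emph{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004).

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BH]{BH} A.~Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962).

\bibitem[BFG]{BFG} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, A.~Wigderson, \emph{Towards a theory of non-commutative optimization}, arXiv:1910.12375.

\bibitem[D]{D} H.~Derksen, \emph{The $G$-stable rank for tensors}, arXiv:2002.08435.

\bibitem[FR]{FR} M.~Falk, R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985).

\bibitem[H]{H} J.~Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. 133 (1998).

\bibitem[IQS]{IQS} G.~Ivanyos, Y.~Qiao, K.~V.~Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).

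\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[KP]{KP} M.~Kerr, T.~Payne, \emph{Attached submanifolds beyond symmetric spaces}, preprint.

\bibitem[KLR]{KLR} T.~C.~Kwok, L.~C.~Lau, A.~Ramachandran, \emph{Spectral analysis of matrix scaling and operator scaling}, SIAM J. Comput. 50 (2021).

\bibitem[Lb]{Lb} J.~Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra 14 (1970).

\bibitem[L1]{L1} J.~Lauret, \emph{Ricci soliton homogeneous nilmanifolds}, Math. Ann. 319 (2001).

\bibitem[L2]{L2} J.~Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. 172 (2010).

\bibitem[L3]{L3} J.~Lauret, \emph{Einstein solvmanifolds and nilsolitons}, arXiv:0806.0035.

\bibitem[N1]{N1} Y.~Nikolayevsky, \emph{Einstein solvmanifolds with free nilradical}, arXiv:math/0610020.

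\bibitem[N2]{N2} Y.~Nikolayevsky, \emph{Einstein solvmanifolds and the pre-Einstein derivation}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0802.2137.

\bibitem[P]{P} T.~Payne, \emph{The existence of soliton metrics for nilpotent Lie groups}, Geom. Dedicata 145 (2010); arXiv:0809.5068.

\bibitem[R]{R} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[T]{T} H.~Tamaru, \emph{Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds}, Math. Ann. 351 (2011).

\end{thebibliography}

\end{document}
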